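\documentclass[amsmath,amssymb]{revtex4}
\newtheorem{result}{Result}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Tc}{\mathcal{T}}

\begin{document}

\title{On the instability of wormholes supported by a shell of any
thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
A thin-shell wormhole idealizes a wormhole whose matter fills a spherical
shell between two Schwarzschild regions. We allow the shell any thickness
and take its matter to be an elastic solid with subluminal shear waves. It
is shown that every such wormhole is linearly unstable, whatever its
longitudinal sound speeds. Each multipole $\ell\ge2$ has infinitely many
exponentially growing odd-parity modes, and their asymptotic growth rates
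are found explicitly. The instability survives the thin-shell limit. The
radial instability previously claimed for that limit is not general: we
derive the limiting radial criterion and construct arbitrarily thin causal
shells that meet it.
\end{abstract}

\maketitle

\section{Introduction}\noindent
Visser's thin-shell wormhole \cite{V89} is obtained by deleting the region
$r<a$, where $a>2M$, from two copies of Schwarzschild spacetime and gluing
the boundaries. With $f=1-2M/a$, the surface density and pressure of the
throat satisfy
\begin{equation}\label{E:surface}
 \sigma=-\frac{\sqrt f}{2\pi a},\qquad
 \Pc=\frac{1-M/a}{4\pi a\sqrt f},\qquad
 \sigma+\Pc=-\frac{1-3M/a}{4\pi a\sqrt f}.
\end{equation}
Poisson and Visser \cite{PV95} showed that small radial motions of the
throat have the squared frequency
\begin{equation}\label{E:PV}
 \omega_*^2=-\frac1{a^2}\left[1-\frac Ma+\frac{M^2}{a^2f}
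 +2\beta^2\left(1-\frac{3M}a\right)\right],
\end{equation}
where $\beta^2=d\Pc/d\sigma$. Radial stability therefore depends on
$\beta$.

Kuhfittig \cite{K14} replaced the surface by a shell of finite thickness
and argued that a thin enough shell is radially unstable regardless of
$\beta$. That argument moves only the junction surface and holds its mass
fixed. The matter inside the shell is not perturbed.

Here the matter and the geometry are perturbed together. The matter is a
general elastic solid whose shear waves have real, nonzero, subluminal
speeds. We prove three things.
\begin{enumerate}
\item The wormhole is unstable for every thickness and profile, with no
condition on the longitudinal sound speeds. It has infinitely many growing
odd-parity modes for each $\ell\ge2$ (Result~\ref{R:main}).
\item As the shell approaches a thin-shell wormhole with $a>3M$, one growth
rate for each $\ell$ tends to a positive limit (Result~\ref{R:thin}).
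\item The radial stability of a thin shell is decided by the sign of
(\ref{E:PV}), with $\beta^2$ computed from the solid. For every $a>3M$ there
are arbitrarily thin causal shells with no growing radial mode
(Result~\ref{R:radial}).
\end{enumerate}
So instability regardless of $\beta$ holds at any thickness, but the modes
responsible are nonradial. Related work is discussed in the last section.

\section{Wormhole structure}\label{S:structure}\noindent
In units $c=G=1$, the line element is
\begin{equation}
 ds^2=-N^2dt^2+dx^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad N=e^{\Phi}.
\end{equation}
In terms of the shape function of Ref.~\cite{MT88},
$dx=\pm dr/\sqrt{1-b(r)/r}$. The matter fills a shell $x_-\le x\le x_+$, on
which $\Phi$ and $r>0$ are smooth. We call the two boundary spheres its
\emph{faces}. The shell contains a throat $x=0$, at which $r_x=0$ and the
flare-out condition $r_{xx}>0$ holds. No mirror symmetry is assumed.

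The Einstein equations are
\begin{equation}\label{E:Einstein}
 8\pi\rho=\frac{1-r_x^2}{r^2}-\frac{2r_{xx}}r,\quad
 8\pi p_r=\frac{r_x^2-1}{r^2}+\frac{2\Phi_xr_x}r,\quad
 8\pi p_t=\Phi_{xx}+\Phi_x^2+\frac{r_{xx}+\Phi_xr_x}r.
\end{equation}
Put $w_r=\rho+p_r$ and $w_t=\rho+p_t$. Then
\begin{equation}\label{E:flare}
 4\pi rw_r=-N(r_x/N)_x,
\end{equation}
so $w_r<0$ at the throat.

We use the standard description of a relativistic solid \cite{CQ72,DGNR}.
Three scalars $\varphi^I$ label the particles, and the Lagrangian is
$-\rho(\gamma^{IJ},\varphi)$, where
$\gamma^{IJ}=g^{\mu\nu}\partial_\mu\varphi^I\partial_\nu\varphi^J$. The
function $\rho$ is smooth and invariant under rotations and reflections of
the labels. With $\rho_{IJ}=\partial\rho/\partial\gamma^{IJ}$,
\begin{equation}\label{E:stress}
 T_{\mu\nu}=2\rho_{IJ}\,\partial_\mu\varphi^I\partial_\nu\varphi^J
 -\rho g_{\mu\nu}.
\end{equation}
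In orthonormal axes with axis 1 radial,
$2\rho_{IJ}=\text{diag}(w_r,w_t,w_t)$. By symmetry, the second derivatives
of $\rho$ are described by five functions of $x$:
\begin{multline}\label{E:K}
 \Kc(e):=-4\rho_{IJ,KL}\,e^{IJ}e^{KL}
 =\kappa_0e_{11}^2+2\kappa_1e_{11}(e_{22}+e_{33})
 +\kappa_2(e_{22}+e_{33})^2\\
 +4\kappa_r(e_{12}^2+e_{13}^2)
 +\kappa_t\left[(e_{22}-e_{33})^2+4e_{23}^2\right].
\end{multline}
A displacement $\xi^I$ with strain $e_{IJ}=\partial_{(I}\xi_{J)}$ changes
$\gamma^{IJ}$ by $-2e^{IJ}+\partial^\mu\xi^I\partial_\mu\xi^J$. The
principal part of its Lagrangian is therefore
\begin{equation}\label{E:waves}
 \frac12\sum_Iw_I\left(\dot\xi_I^2-|\nabla\xi_I|^2\right)+\frac12\Kc(e),
 \qquad (w_1,w_2,w_3)=(w_r,w_t,w_t).
\end{equation}

Three shear waves travel along the axes. The one traveling radially has
speed $v$. Those traveling tangentially have speed $c_\perp$ if polarized
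radially and $c_t$ if polarized tangentially. By (\ref{E:waves}),
\begin{equation}\label{E:speeds}
 w_t(1-v^2)=\kappa_r=w_r(1-c_\perp^2),\qquad w_t(1-c_t^2)=\kappa_t.
\end{equation}
We call the matter a \emph{causal solid} if, on the closed shell, $w_r$ and
$w_t$ do not vanish and $v^2$, $c_\perp^2$, $c_t^2$ lie in $(0,1)$. This
puts no condition on $\kappa_0,\kappa_1,\kappa_2$, which fix the
longitudinal sound speeds.

By (\ref{E:speeds}), $w_t$ has the sign of $w_r$ in a causal solid. Both
are thus negative at the throat, and by continuity
\begin{equation}\label{E:sign}
 w_r<0\quad\text{and}\quad w_t<0\quad\text{throughout the shell}.
\end{equation}

\section{Junction to an external vacuum solution}\label{S:junction}\noindent
Each face is joined to a Schwarzschild exterior of mass $M_\pm$ extending
to infinity, with $r$ and $N$ continuous. As in Ref.~\cite{K14}, a face may
carry a surface layer. We take such a layer to be a perfect fluid, with any
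equation of state, that slides freely on the solid.

Let $dy=dx/N$, so that the shell is $0\le y\le Y$, and let a prime denote
$d/dy$. Fix $\ell\ge2$ and put $\lambda=(\ell-1)(\ell+2)$. Let $X_i$ be an
odd-parity vector harmonic on the unit sphere, and let
$X_{ij}=D_iX_j+D_jX_i$. In the gauge where the $\varphi^I$ are unperturbed,
the general odd-parity perturbation is
\[
 \delta g_{ci}=r^2(k_c+\partial_c\chi)X_i,\qquad
 \delta g_{ij}=r^2\chi X_{ij},\qquad c\in\{t,y\}.
\]
The one-form $k_c$ is gauge invariant. Write the corresponding components
of $\delta T_{\mu\nu}-p_t\,\delta g_{\mu\nu}$ as $L_cX_i$ and $L_0X_{ij}$.
The linearized Einstein equations are \cite{GS79,GM00}
\[
 \nabla^d\left[r^4(\nabla_ck_d-\nabla_dk_c)\right]+\lambda r^2k_c
 =16\pi r^2L_c,\qquad \nabla^c(r^2k_c)=16\pi L_0,
\]
where $\nabla$ belongs to the metric $N^2(-dt^2+dy^2)$.

For these perturbations $\delta\rho=0$. By (\ref{E:stress}) and
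(\ref{E:K}), the $ti$, $yi$ and $ij$ components of $\delta T_{\mu\nu}$ are
those of $\delta g_{\mu\nu}$ multiplied by $-\rho$, $\kappa_r-\rho$ and
$\kappa_t-\rho$, respectively. For time dependence $e^{st}$, define
\begin{gather}
 A=16\pi r^4w_t,\qquad B=Av^2,\qquad C=AN^2c_t^2/r^2,\notag\\
 Q=r^4N^{-2}(sk_y-k_t'),\qquad S=B(k_y+\chi').\label{E:QS}
\end{gather}
The equations become
\begin{equation}\label{E:axial}
 Q'+\lambda r^2k_t+A(k_t+s\chi)=0,\qquad
 sQ+\lambda r^2k_y+S=0,\qquad
 sr^2k_t-(r^2k_y)'=C\chi.
\end{equation}
This is the system (98)--(101) of Karlovini and Samuelsson \cite{KS07},
whose variables are $(\mathcal W_t,\mathcal W_r,\psi,\varphi)
=(rk_y,\,rk_t,\,-Q/\lambda r,\,r\chi)$. It implies
\begin{equation}\label{E:S}
 S'=sA(k_t+s\chi)+\lambda C\chi.
\end{equation}

Without a surface layer, the junction conditions require $Q$, $k_t$ and
$k_y$ to be continuous \cite{KS07}. Equivalently, $Q$ and $k_t$ are
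continuous and the shear traction $S$ vanishes at the faces. A sliding
fluid layer changes nothing. It exerts and feels no shear traction, so
$S=0$ and its odd-parity momentum is constant in time. For $s\ne0$ it
therefore contributes nothing to $L_c$ or $L_0$.

Outside the shell $A=B=C=0$, so that $\lambda r^2k_t=-Q'$ and
\begin{equation}\label{E:RW}
 (Q'/r^2)'=(s^2/r^2+\lambda N^2/r^4)\,Q.
\end{equation}
For $Q/r$ this is the Regge--Wheeler equation, whose potential is
integrable in each exterior. For $\re s\ge0$, $s\ne0$, the usual Volterra
iteration gives a unique outgoing solution $Q\sim re^{\mp sy}$ as
$y\to\pm\infty$. It is continuous in $s$ and holomorphic for $\re s>0$. Let
$m_\pm(s)=\mp Q'/(r^2Q)$, evaluated at the face. The same iteration gives
$r^2m_\pm=s+O(1)$ for large $|s|$.

A \emph{mode} is a nonzero solution in the shell that satisfies
\begin{equation}\label{E:BC}
 S=0,\qquad \lambda k_t=\pm m_\pm Q
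\end{equation}
at the two faces. The upper sign refers to $y=Y$. If $\re s>0$, the mode
grows in time and decays exponentially at both infinities.

We shall also need an energy identity. Differentiating and using
(\ref{E:QS})--(\ref{E:S}) gives
\begin{gather}
 (\re s)\,H=\re\left(S\,\overline{s\chi}-sQ\,\overline{k_t}\right)',
 \label{E:energy}\\
 H=\frac{N^2}{r^4}|Q|^2+\lambda r^2\left(|k_t|^2+|k_y|^2\right)
 +A|k_t+s\chi|^2+\frac{|S|^2}B+\lambda C|\chi|^2.\notag
\end{gather}
By (\ref{E:sign}), the last three terms of $H$ are nonpositive in a causal
solid.

\section{Stability analysis}

\subsection{Shells of any thickness}\noindent
We shall locate the high torsional overtones of the shell, show that they
radiate, and read off their growth rates from (\ref{E:energy}). Let
\[
 \tau(y)=\int_0^y\frac{dy}v,\qquad T=\tau(Y),\qquad \omega_n=\frac{n\pi}T.
\]
Here $T$ is the time a shear wave takes to cross the shell, and $T>Y$.
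Error terms refer to $|s|\to\infty$ in the strip $|\re s|\le1/T$, with the
shell and $\ell$ fixed.

\emph{Separating the waves.} In the variables $P=-sr^2k_y$, $J=sk_t$ and
$U=S/s$, we have $Q=\lambda P/s^2-U$ and
\begin{align*}
 P'&=s(C\chi-r^2J), &
 J'&=s\left(\frac{N^2U}{r^4}-\frac P{r^2}\right)-\frac{\lambda N^2P}{sr^4},\\
 \chi'&=\frac{sU}B+\frac P{sr^2}, &
 U'&=sA\chi+\frac{AJ+\lambda C\chi}s.
\end{align*}
Since $A\ne B$, we can define smooth functions $p$ and $q$ by
\[
 pA+r^2q=C,\qquad \frac p{r^2}+\frac qB=\frac{N^2}{r^4}.
\]
Solving gives $q=16\pi N^2w_tv^2(1-c_t^2)/(1-v^2)$. With $Z=|A|v$, put
\[
 g_\pm=\frac{P-pU}r\mp r(J-q\chi),\qquad
 h_\pm=\sqrt Z\,\chi\mp\frac U{\sqrt Z}.
\]
Using $A=-Z/v$ and $B=-Zv$, we find
\begin{align*}
 g_\pm'&=\pm sg_\pm-\frac{r'}rg_\mp-\frac{p'}rU\pm rq'\chi+O(1/s),\\
 h_\pm'&=\pm\frac svh_\pm+\frac{Z'}{2Z}h_\mp+O(1/s).
\end{align*}
So $W=(g_+,g_-,h_+,h_-)$ obeys $W'=[sD+R+O(1/s)]W$, where
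$D=\text{diag}(1,-1,1/v,-1/v)$ and $R$ is smooth with zero diagonal.

The entries $d_i$ of $D$ are distinct, so we may apply Birkhoff's
classical transformation. Let $\Gamma_{ij}=R_{ij}/(d_j-d_i)$ for $i\ne j$,
and $\Gamma_{ii}=0$. Then $W=(I+\Gamma/s)\widetilde W$ gives
$\widetilde W'=[sD+O(1/s)]\widetilde W$. The exponentials of $s\int D\,dy$
and their inverses are bounded in the strip. Gronwall's inequality
therefore yields, uniformly on the shell,
\begin{equation}\label{E:prop}
 W(y)=\left[\text{diag}\left(e^{sy},e^{-sy},e^{s\tau},e^{-s\tau}\right)
 +O(1/s)\right]W(0).
\end{equation}

\emph{Locating the overtones.} The conditions (\ref{E:BC}) read
\begin{equation}\label{E:BC2}
 U=0,\qquad r^2J=\pm[1+\epsilon_\pm(s)]P,
\end{equation}
where $\epsilon_\pm=r^2m_\pm/s-1=O(1/s)$. So far $\epsilon_\pm$ is defined
only for $\re s\ge0$. We extend it continuously to $\re s<0$ by
$\epsilon_\pm(s)=\epsilon_\pm(i\im s)$. The solutions found below will have
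$\re s\ge0$, so the extension is only a device.

Let $G_-$ and $G_+$ be the values at $y=0$ and $y=Y$ of
\begin{equation}\label{E:G}
 G=\frac{rq}{\sqrt Z}
 =-\frac{4\sqrt{\pi|w_t|}\,N^2v^{3/2}}r\,\frac{1-c_t^2}{1-v^2}\ne0.
\end{equation}
At $y=0$, impose (\ref{E:BC2}) together with $\sqrt Z\chi=1$ and $P/r=u$,
where $u$ is to be determined. Up to errors $O((1+|u|)/s)$,
\[
 W(0)=(2u+G_-,\,-G_-,\,1,\,1).
\]
Given $U(Y)=0$, the second condition at $y=Y$ says that
$g_+=G_+\sqrt Z\chi$, up to an error of the same order. This is an affine
equation for $u$. By (\ref{E:prop}), the coefficient of $u$ is
$2e^{sY}+O(1/s)$, which is bounded away from zero. So the equation
determines a bounded continuous function $u(s)$, and
\begin{equation}\label{E:u}
 2u=G_+e^{-sY}\cosh sT-G_-+O(1/s).
\end{equation}
The remaining condition $U(Y)=0$ is $h_+=h_-$, that is,
\[
 \sinh sT+O(1/s)=0,
\]
and its left side is continuous in $s$.

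On the circle $|s-i\omega_n|=K/n$, with $K$ a large constant and $n$ large,
$|\sinh sT|$ exceeds the error term. The left side then winds once around
zero, so it vanishes at some point
\[
 s_n=i\omega_n+O(1/n).
\]
For this solution, (\ref{E:u}) and $2P/r=g_++g_-$ give
\[
 \frac{2P}r\bigg|_0=(-1)^nG_+e^{-i\omega_nY}-G_-+O(1/n),\qquad
 \frac{2P}r\bigg|_Y=(-1)^nG_+-G_-e^{-i\omega_nY}+O(1/n).
\]
At both faces, therefore, $|2P/r|^2=F_n+O(1/n)$, where
\begin{equation}\label{E:F}
 F_n=G_+^2+G_-^2-2G_+G_-\cos n\vartheta,\qquad
 \vartheta=\pi\left(1-\frac YT\right)\in(0,\pi).
\end{equation}

\emph{The growth rates.} For $s=s_n$, the functions $P,J,\chi,U$ are
bounded and $|h_\pm|=1+O(1/n)$. Hence
\[
 \int_0^YH\,dy
 =-|s|^2\int_0^Y\frac{|h_+|^2+|h_-|^2}{2v}\,dy+O(1)
 =-|s|^2T\,[1+O(1/n)].
\]
At the faces $S=0$ and $sQ\overline{k_t}=\lambda P\overline J/|s|^2$.
Integrating (\ref{E:energy}) and using (\ref{E:BC2}), we obtain
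\[
 (\re s)\int_0^YH\,dy
 =-\frac\lambda{|s|^2}\sum_\pm(1+\re\epsilon_\pm)\frac{|P|^2}{r^2}\le0.
\]
Since the integral is negative, $\re s_n\ge0$. So each $s_n$ belongs to a
true mode, and
\begin{equation}\label{E:rate}
 \re s_n=\frac{(\ell-1)(\ell+2)}{2T\omega_n^4}\,[F_n+O(1/n)].
\end{equation}

The waves emitted by the two faces can interfere destructively, but not
for two consecutive overtones. Indeed,
$|\cos n\vartheta+\cos(n+1)\vartheta|\le2\cos(\vartheta/2)$, so that
\[
 F_n+F_{n+1}\ge2(G_+^2+G_-^2)\left(1-\cos\frac\vartheta2\right)>0.
\]
We have proved the following.

\begin{result}\label{R:main}
Let a static, spherically symmetric wormhole consist of a shell of causal
solid between two Schwarzschild exteriors, with or without sliding fluid
layers on its faces. For every $\ell\ge2$ and every large $n$, it has an
odd-parity mode with $s_n=in\pi/T+O(1/n)$ and with growth rate given by
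(\ref{E:G}), (\ref{E:F}) and (\ref{E:rate}). At least one of any two
consecutive such modes grows exponentially.
\end{result}

\subsection{The thin-shell limit}\noindent
The rates (\ref{E:rate}) are small, so we must check that the instability
does not disappear as the shell becomes thin. By a \emph{thin family} we
mean shells without surface layers, of proper thickness
$2\varepsilon\to0$, such that
\begin{itemize}
\item $r\to a$ and $N\to1$ uniformly on the shell;
\item $r_x$ and $\Phi_x$ stay bounded;
\item $M_\pm\to M$, where $0\le2M<a$.
\end{itemize}
Integrating (\ref{E:Einstein}) gives $\int\rho\,dx\to\sigma$ and
$\int p_t\,dx\to\Pc$, with the values (\ref{E:surface}). By (\ref{E:sign}),
causal solids can only reach $\sigma+\Pc\le0$, that is, $a\ge3M$.

Take a thin family of causal solids with $a>3M$. Assume that the shear
rigidity does not degenerate, in the sense that
\begin{equation}\label{E:rigid}
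 \varepsilon|w_t|v^2\ge\text{const}>0,\qquad
 \frac{\int w_tc_t^2\,dx}{\int w_t\,dx}\to\bar c^{\,2}>0.
\end{equation}
Put $\Omega^2=\lambda\bar c^{\,2}/a^2$ and $\mu=2a^3(1-3M/a)/\sqrt f$. Then
\[
 \int A\,dy\to-2\mu,\qquad \lambda\int C\,dy\to-2\mu\Omega^2,\qquad
 \int\frac{dy}{|B|}\to0.
\]

Regard (\ref{E:QS})--(\ref{E:S}) as a first-order system for
$(k_t,\chi,Q,S)$. For bounded $s$, the absolute integrals of all its
coefficients tend to zero, except for $A$ and $C$. These have bounded
absolute integrals and only feed $(k_t,\chi)$ into $(Q,S)$. In the limit,
therefore, $k_t$ and $\chi$ are constant across the shell, while $Q$ and
$S$ change by
\[
 [Q]=2\mu(k_t+s\chi),\qquad
 [S]=-2\mu\left[s(k_t+s\chi)+\Omega^2\chi\right].
\]
Both functions $m_\pm$ tend to the function $m$ of the limiting exterior.
For $\re s>0$, Eq.~(\ref{E:RW}) gives
\begin{equation}\label{E:m}
 m\,|Q(a)|^2=\int\left(\frac{|Q'|^2}{r^2}+\frac{s^2|Q|^2}{r^2}
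 +\frac{\lambda N^2|Q|^2}{r^4}\right)dy,
\end{equation}
where $Q(a)$ is the value at the face. The right side cannot vanish, so $m$
has no zeros or poles there.

The conditions (\ref{E:BC}) become $[Q]=2\lambda k_t/m$ and $[S]=0$. Their
determinant vanishes exactly when
\begin{equation}\label{E:disp}
 s^2+\Omega^2=\frac{\mu\Omega^2}\lambda\,m(s).
\end{equation}
The determinants for the finite shells are holomorphic for $\re s>0$ and
converge locally uniformly. By Hurwitz's theorem, it is enough to find a
root of (\ref{E:disp}) with $\re s>0$.

With $z=-s^2$, Eq.~(\ref{E:disp}) is the fixed-point equation
\[
 z=\Theta(z):=\Omega^2(1-\mu m/\lambda).
\]
The function $\Theta$ is holomorphic off $[0,\infty)$. By (\ref{E:m}), it
maps the upper half-plane into itself. The Denjoy--Wolff theorem
\cite{S93} says that such a map has either a fixed point in the half-plane
or a boundary point $z_0$ at which its nontangential limit is $z_0$. In the
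case $z_0=\infty$, one can also require $\im\Theta(z)\ge\im z$ everywhere.
Three possibilities can be excluded.

(i) $z_0=\infty$ is impossible, because $\Theta=O(|z|^{1/2})$.

(ii) $z_0>0$ is impossible. For imaginary $s\ne0$, the outgoing solution
and its conjugate have a nonzero Wronskian, so $\im m\ne0$.

(iii) $z_0=0$ is impossible. For real $s>0$, $m$ is the minimum of the
integral in (\ref{E:m}) subject to $Q(a)=1$. In the exterior,
$N^2=(1-2M/r)/f$ and $dy=\sqrt f\,dr/(1-2M/r)$. The trial function $Q=a/r$
then gives $m(0^+)\le(\lambda+1)/(5a^3\sqrt f)$. Since $\lambda\ge4$,
\[
 \frac{\mu\,m(0^+)}\lambda\le
 \frac{2(\lambda+1)}{5\lambda}\,\frac{1-3M/a}f\le\frac12 .
\]
So $\Theta(z)$ has a limit in $[\Omega^2/2,\Omega^2]$ as $z\to0$ along the
negative axis. Its Herglotz measure is supported in $t\ge0$, and
$|t-z|\ge t$ for $\re z\le0$. By dominated convergence, $\Theta$ has the
same nonzero limit along the imaginary axis.

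Thus $\Theta$ has a fixed point in the upper half-plane or on the negative
axis. In either case $\re s>0$.

\begin{result}\label{R:thin}
Let a thin family of causal solids satisfy $a>3M$ and (\ref{E:rigid}). For
every $\ell\ge2$, Eq.~(\ref{E:disp}) has a root $s_*$ with $\re s_*>0$, and
the shells have growing modes with $s\to s_*$ as $\varepsilon\to0$.
\end{result}

As a check, let $M=0$ and $\ell=2$. Then $Q\propto e^{-sr}(sr+3+3/sr)$, and
with $\hat s=sa$, Eq.~(\ref{E:disp}) becomes
\[
 \hat s^4+(3-2\bar c^{\,2})\hat s^3+3\hat s^2+6\bar c^{\,2}\hat s
 +6\bar c^{\,2}=0.
\]
Its third Hurwitz determinant is $-24\bar c^{\,6}<0$, which confirms the
instability.

\subsection{Radial perturbations}\noindent
We now return to the perturbations considered in Ref.~\cite{K14}. In this
subsection a prime denotes $d/dx$, and there are no surface layers. In
comoving coordinates, the metric is
$-N^2dt^2+L^2dx^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2)$, with $L=1$ in
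equilibrium. The function $\Ec(L,r,x)=Lr^2\rho$ satisfies
$\Ec_L=-r^2p_r$ and $\Ec_r=-2Lrp_t$. Expanding it by means of (\ref{E:K})
gives
\begin{equation}\label{E:Hess}
 \Ec_{LL}=r^2(w_r-\kappa_0)=r^2w_rc_r^2,\qquad
 \Ec_{Lr}=-2r(p_r+w_t+\kappa_1),\qquad
 \Ec_{rr}=-2p_t-4\kappa_2,
\end{equation}
where $c_r$ is the radial sound speed.

Omitting terms quadratic in time derivatives, the $tx$, $xx$ and angular
Einstein equations are
\begin{gather*}
 \dot r'=\frac{N'}N\dot r+r'\frac{\dot L}L,\qquad
 8\pi r^2p_r=\frac{r'^2+2rr'N'/N}{L^2}-1-\frac{2r\ddot r}{N^2},\\
 8\pi NLrp_t=\left(\frac{rN'}L\right)'+N\left(\frac{r'}L\right)'
 -\frac{r\ddot L+L\ddot r}N.
\end{gather*}
Let $\xi=\delta r$, $\eta=\delta L$ and $\nu=\delta N/N$ be proportional to
$e^{st}$, with $z=-s^2\ne0$. In terms of
$\Pi=N(2\Phi'\xi+r\nu'-r\Phi'\eta)$, the linearized equations are
\begin{align}
 \xi'&=\Phi'\xi+r'\eta,\label{E:r1}\\
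 -4\pi N(\Ec_{LL}\eta+\Ec_{Lr}\xi)&=r'\Pi+(N\Phi'^2+z/N)\,r\xi,
 \label{E:r2}\\
 -4\pi N(\Ec_{Lr}\eta+\Ec_{rr}\xi)
 &=\Pi'+\Phi'\Pi+N\Phi'^2(r\eta-3\xi)+z(r\eta+\xi)/N.\label{E:r3}
\end{align}
At the faces $p_r=0$, so the right side of (\ref{E:r2}) vanishes there.

Conversely, any solution of this boundary-value problem is a mode. The
Bianchi identity supplies the $tt$ equation and the equation of motion of
the solid. A face on which $p_r=0$ joins a Schwarzschild exterior of
unchanged mass. Solutions with $\xi=\eta=0$ are pure gauge.

Consider a thin family with $a\ne3M$ and $w_r<0$, for which
\begin{equation}\label{E:hyp}
 \varepsilon\Ec_{LL}\le\text{const}<0,\qquad
 \Ec_{Lr},\,\Ec_{rr}=O(1/\varepsilon),\qquad
 \int\left(\Ec_{rr}-\frac{\Ec_{Lr}^2}{\Ec_{LL}}\right)dx\to\Lambda.
\end{equation}
The last integrand is the stiffness against stretching at fixed $\Ec_L$.
For a surface, the corresponding quantity is
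$d^2(a^2\sigma)/da^2=4\beta^2(\sigma+\Pc)-2\Pc$. We therefore define
$\beta^2$ by
\begin{equation}\label{E:beta}
 \Lambda=4\beta^2(\sigma+\Pc)-2\Pc.
\end{equation}
At the faces $|r'|\to\sqrt f$ and $\Phi'^2\to M^2/(a^4f)$. Equation
(\ref{E:PV}) is the same as
\[
 \omega_*^2=\frac{2\pi\sqrt f\,\Lambda}a-\frac{M^2}{a^4f}.
\]

\emph{The case $\omega_*^2<0$.} Eliminate $\eta$ by means of (\ref{E:r2}).
For bounded $z$,
\[
 \xi'=O(|\xi|+|\Pi|),\qquad
 \Pi'=-4\pi N\left(\Ec_{rr}-\Ec_{Lr}^2/\Ec_{LL}\right)\xi+O(|\xi|+|\Pi|).
\]
Start from $x_-$ with $\xi=1$ and the boundary condition. In the limit,
$\xi$ is constant and $\Pi$ changes by $-4\pi\Lambda$. The right side of
(\ref{E:r2}) at $x_+$ then tends to $2a(z-\omega_*^2)$. For small
$\varepsilon$ it vanishes at a negative $z$, which gives a growing mode.

\emph{The case $\omega_*^2>0$.} Here we need an argument that is uniform
in $z$. Call a continuous pair $(\xi,\eta)$ admissible if it obeys
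(\ref{E:r1}). Multiply (\ref{E:r2}) and (\ref{E:r3}) by the conjugates of
$\tilde\eta$ and $\tilde\xi$, taken from an admissible pair. Adding and
integrating, we see that the terms in $\Pi$ form a total derivative. So
every mode lies in the kernel of the Hermitian form $\Vc-z\Tc$, where
\begin{align*}
 \Vc&=\int N\Big[4\pi\left(\Ec_{LL}|\eta|^2+2\Ec_{Lr}\re\xi\bar\eta
 +\Ec_{rr}|\xi|^2\right)\\
 &\qquad\qquad+\Phi'^2\left(2r\re\xi\bar\eta-3|\xi|^2\right)\Big]dx
 -\sum_\pm\frac{N\Phi'^2r|\xi|^2}{|r'|},\\
 \Tc&=\sum_\pm\frac{r|\xi|^2}{N|r'|}
 -\int\frac{2r\re\xi\bar\eta+|\xi|^2}N\,dx.
\end{align*}

An admissible pair is determined by $\xi_0=\xi(0)$ and
$\eta_1=\eta+\Ec_{Lr}\xi/\Ec_{LL}$. Let $\|\eta_1\|$ be the root mean
square of $\eta_1$ over the shell. By (\ref{E:r1}),
$\xi=\xi_0+O(\varepsilon)(|\xi_0|+\|\eta_1\|)$. Up to errors
$o(1)(|\xi_0|^2+\|\eta_1\|^2)$, therefore,
\begin{equation}\label{E:forms}
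 \Tc=\frac{2a}{\sqrt f}|\xi_0|^2,\qquad
 \Vc=\frac{2a}{\sqrt f}\,\omega_*^2|\xi_0|^2
 +4\pi\int N\Ec_{LL}|\eta_1|^2dx.
\end{equation}
The last term is at most $-\text{const}\,\|\eta_1\|^2$. For small
$\varepsilon$, a nonzero pair with $\Vc\ge0$ thus has
$\|\eta_1\|=O(|\xi_0|)$, and hence $\xi_0\ne0$ and $\Tc>0$. This excludes
nonreal $z$, which would require $\Vc=\Tc=0$.

Now let $z<0$. By (\ref{E:flare}), $r'/N$ is strictly increasing. For a
pair with $\xi_0=0$ we have $\xi=O(x^2)$, and an integration by parts gives
\[
 \Tc=\int\frac{r|\xi|^2}{N^2}\left(\frac N{r'}\right)'dx\le0.
\]
So $\Vc-z\Tc$ is negative definite on the hyperplane $\xi_0=0$. By
(\ref{E:forms}), it is positive on the pair $\psi$ with $\xi_0=1$ and
$\eta_1=0$. If $\psi_0+\alpha\psi$ is in the kernel, with $\psi_0$ in the
hyperplane, then
\[
 (\Vc-z\Tc)(\psi_0)=|\alpha|^2(\Vc-z\Tc)(\psi).
\]
This forces $\psi_0=0$ and $\alpha=0$. So there is no growing radial mode.

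\emph{Causal examples.} Fix any $a>3M\ge0$. On $|x|\le\varepsilon$, take
\[
 r=a+\frac{\sqrt f\,(x^2-\varepsilon^2)}{2\varepsilon},\qquad
 \Phi=\frac{M(x^2-\varepsilon^2)}{2\varepsilon a^2\sqrt f}.
\]
This joins Schwarzschild exteriors of mass $M$ without surface layers. By
(\ref{E:Einstein}), $p_r$ is bounded and
\[
 w_r=-\frac{\sqrt f}{4\pi a\varepsilon}+O(1),\qquad
 w_t=-\frac{1-3M/a}{8\pi a\varepsilon\sqrt f}+O(1).
\]
For a constant $c_r\in(0,1)$, choose
\[
 \kappa_0=(1-c_r^2)w_r,\qquad
 \kappa_r=\kappa_t=-\kappa_1=w_t/2,\qquad \kappa_2=0.
\]
These values, and the stresses (\ref{E:Einstein}), are realized by a
function $\rho$ that is quadratic in $\gamma^{IJ}$ with coefficients
depending on the radial label.

Since $\kappa_1+\kappa_r=0$, the three polarizations in (\ref{E:waves})
decouple. At an angle $\delta$ to the radial direction, the squared wave
speeds are
\[
 \frac12,\qquad\frac12,\qquad
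 c_r^2\cos^2\delta+\left(1-\frac{w_t}{2w_r}\right)\sin^2\delta.
\]
All of them lie in $(0,1)$ for small $\varepsilon$, because
$w_t/w_r\to(1-3M/a)/2f\in(0,\tfrac12]$.

Equations (\ref{E:Hess}), (\ref{E:hyp}) and (\ref{E:beta}) give
$\beta^2=-(1-3M/a)/(8fc_r^2)$. Thus $\beta^2$ is negative although every
wave speed is real. By (\ref{E:PV}), $\omega_*^2>0$ whenever
\[
 c_r^2<\frac{(1-3M/a)^2}{4(1-3M/a+3M^2/a^2)}.
\]

\begin{result}\label{R:radial}
Let a thin family satisfy $a\ne3M$, $w_r<0$ and (\ref{E:hyp}), and define
$\beta^2$ by (\ref{E:beta}). For small $\varepsilon$, the shell has a
growing radial mode if $\omega_*^2<0$ and has none if $\omega_*^2>0$. For
every $a>3M\ge0$, there are arbitrarily thin shells with no growing radial
mode, all of whose wave speeds in all directions lie in $(0,1)$.
\end{result}

These examples satisfy (\ref{E:rigid}) with $\bar c^{\,2}=1/2$. By
Results~\ref{R:main} and \ref{R:thin}, they are nevertheless unstable in
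every multipole $\ell\ge2$.

\section{Conclusion}\noindent
A static, spherically symmetric wormhole made of a shell of causal solid is
linearly unstable at every thickness. Flare-out and subluminal shear waves
together give its torsional oscillations negative energy, so they grow as
they emit gravitational waves. This establishes instability regardless of
$\beta$, the conclusion sought in Ref.~\cite{K14}, without requiring a thin
shell, a constant density or a fixed surface mass. The radial form of that
conclusion fails in general, as Result~\ref{R:radial} shows.

Several ingredients come from earlier work. Dubovsky et al.\ \cite{DGNR}
showed that a solid with only subluminal excitations cannot violate the
null energy condition without ghost or gradient instabilities, and
(\ref{E:sign}) is an instance of their observation. Their analysis is local
and neglects mixing with the metric, so a ghost causes no growth at linear
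order there. The odd-parity equations for solids are due to Schumaker and
Thorne \cite{ST83} and to Karlovini and Samuelsson \cite{KS07}. Le
\cite{L26} used a nonnegative odd-parity energy to exclude growing modes of
ordinary elastic shells. That radiation can amplify a mode of negative
energy is the idea of Chandrasekhar \cite{C70} and of Friedman and Schutz
\cite{FS78}. What is added here is the proof that growing modes exist for
every shell in the class, their growth rates, and the two thin-shell
limits.

Other instability results concern different matter. Gonz\'alez, Guzm\'an
and Sarbach \cite{GGS09} proved the radial instability of wormholes
supported by a massless ghost scalar. Yang, Bonga and Pan \cite{YBP23}
found a short-wavelength warping instability of membranes, from which they
concluded that thin-shell wormholes are exempt. Pitre, Schneider and
Poisson \cite{PSP26} found growing even-parity modes of an infinitely thin
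fluid shell with a flat interior.

The hypotheses of Result~\ref{R:main} are real restrictions. It concerns a
single layer of solid with $\rho+p_t\ne0$ up to its faces. A shell with
$\rho+p_t\ge0$ somewhere cannot be a causal solid, and we make no claim
about its even-parity nonradial modes. The result also does not cover matter
without shear rigidity, such as the fluid and electromagnetic field of
Bronnikov et al.\ \cite{BLNS13}, whose wormhole can be stable to radial and
odd-parity perturbations.

\end{document}
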